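\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.7cm,right=2.7cm,top=2.65cm,bottom=2.65cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{observation}[thm]{Observation}
\newtheorem{discussion}[thm]{}
\newtheorem*{structure}{Structure of the article}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
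\newcommand{\Fill}{\operatorname{fill}}

\title[Siegel discs and lower order]{Siegel discs of entire functions\\ of lower order one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By recent work of Geyer, every irrational number is the rotation number of a Siegel disc of a transcendental entire function, and the function must have lower order at least $1/2$ if the number is not Brjuno. His non-Brjuno examples all have infinite lower order. In this paper, we show that lower order $1/2$ occurs for every irrational rotation number. This determines the least possible lower order for each rotation number. For Liouville numbers, the Siegel disc can moreover be chosen unbounded.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an entire function with a fixed point of multiplier $\lambda=e^{2\pi i\alpha}$, where $\alpha$ is irrational. Whether $f$ is conjugate to a rotation near this point depends on the continued fraction convergents $p_n/q_n$ of $\alpha$. Siegel \cite{Sie42} showed that it is when $\alpha$ is Diophantine, and Brjuno \cite{Brj71} extended this to all \emph{Brjuno numbers}, that is, to all $\alpha$ with
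\[ \sum_{n\geq 0}\frac{\log q_{n+1}}{q_n}<\infty . \]
Yoccoz \cite{Yoc95} proved that this condition is necessary for quadratic polynomials. Recent work extends his theorem to all polynomials, and to entire functions with finitely many singular values; see \cite[\S1.1]{Gey26} for references. Yoccoz and Herman asked what happens for general entire functions \cite[Problem 2.83(a)]{HL19}. We use the terminology of \cite{Gey26}.

\begin{defn}[Realizing a rotation number]
A non-affine entire function $f$ \emph{realizes} $\alpha$ if there is a univalent map $h\colon\D\to\C$ with $f(h(w))=h(\lambda w)$ for all $w\in\D$. The Fatou component that contains $h(\D)$ is a \emph{Siegel disc} of rotation number~$\alpha$.
\end{defn}

Geyer \cite[Theorem 1.1]{Gey26} has shown that every irrational number is realized by a transcendental entire function. He also began the study of how slowly such a function can grow. Recall that, with $M(r,f)=\max_{|z|=r}|f(z)|$, the \emph{order} and \emph{lower order} of $f$ are
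\[ \rho(f)=\limsup_{r\to\infty}\frac{\log\log M(r,f)}{\log r}
\quad\text{and}\quad
\underline{\rho}(f)=\liminf_{r\to\infty}\frac{\log\log M(r,f)}{\log r}. \]
By a result that goes back to Cremer, the numbers realized by functions of finite order form a meagre set \cite[Theorem 1.2(i)]{Gey26}. For the lower order, the known restriction is the following \cite[Theorem 1.2(ii)]{Gey26}:
\begin{equation}\label{eq_geyer}
\text{if $f$ realizes a number that is not Brjuno, then } \underline{\rho}(f)\geq 1/2 .
\end{equation}
In the other direction, \cite[Theorem 1.4]{Gey26} realizes a residual set of numbers by functions with $\log M(r,f)\leq r^{\omega(r)}$ along a sequence of radii, where $\omega$ is any given function tending to infinity. However, all the examples constructed in \cite{Gey26} have no critical points, and a number is realized by a function of finite lower order with finitely many critical points only if it is Brjuno \cite[Corollary 1.3]{Gey26}. These results leave open which rotation numbers occur in finite lower order, and whether \eqref{eq_geyer} is sharp.

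In this paper, we answer both questions.

\begin{thm}\label{thm_main}
Every irrational number is realized by a transcendental entire function of lower order $1/2$.
\end{thm}

Together with \eqref{eq_geyer}, this gives the exact answer for each rotation number.

\begin{cor}[Least lower order]\label{cor_least}
Among the transcendental entire functions that realize an irrational number $\alpha$, there is one of least lower order. That lower order is $0$ if $\alpha$ is a Brjuno number, and $1/2$ otherwise.
\end{cor}

In particular, the hypothesis on critical points cannot be removed from \cite[Corollary~1.3]{Gey26}. We note that we control our functions only along a sequence of radii. Thus we do not decide Geyer's question of whether some non-Brjuno number occurs in finite \emph{order}. By Cremer's obstruction, Theorem \ref{thm_main} is false with order in place of lower order.

For Diophantine numbers, Theorem \ref{thm_main} follows from Siegel's theorem. The remaining irrationals are the \emph{Liouville numbers}, those with $\limsup_n \log q_{n+1}/\log q_n=\infty$. For them we prove more.

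\begin{thm}\label{thm_liouville}
Every Liouville number is the rotation number of an unbounded Siegel disc of a transcendental entire function of lower order $1/2$.
\end{thm}

The function is a limit of maps that are defined on larger and larger discs, each with a rotation domain that sticks out of the disc. Two ideas come from \cite{Gey26}: correcting a map by quasiconformal surgery along orbits that are stopped when they leave a bounded set, and growing protrusions from a rotation domain along a piece of orbit. The new ingredient is a quantitative step. Near a rational rotation, we conjugate by an explicit map that commutes with it, in the manner of Anosov and Katok \cite{AK70}; compare \cite{Che11} for that method in the holomorphic setting. This gives the rotation domain many short thin spikes. We then stretch one spike into a narrow sector of length $L$. The resulting dynamics can be approximated by a polynomial of degree little more than $\sqrt{L}$, so accurately that the rotation domain can be restored afterwards.

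\begin{structure}
In \S\ref{sec_prelim} we collect three tools from complex analysis. In \S\ref{sec_models} we define the approximating maps, which we call \emph{models}, and bring them into a convenient position. Finally, \S\ref{sec_growth} contains the quantitative step, followed by the proofs of the results above. Apart from the use of \eqref{eq_geyer} in Corollary \ref{cor_least}, the proofs do not depend on \cite{Gey26}.
\end{structure}

\subsection*{Basic notation}
We write $\D_r$ for the open disc of radius $r$ centred at $0$, and $\D=\D_1$. For a compact set $X\subset\C$, $\Fill(X)$ is the complement of the unbounded component of $\C\setminus X$. A \emph{polar square} centred at $w_0\in\partial\D$ is a set $\Delta=\{w_0e^{s+it}:|s|,|t|<\delta\}$ with $\delta$ small; $c\Delta$ denotes the polar square with $c\delta$ in place of $\delta$. Throughout, $\alpha$ is irrational and $\lambda=e^{2\pi i\alpha}$.

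\section{Preliminaries: surgery and approximation}\label{sec_prelim}

Our first tool is a version of \cite[Lemma 2.1]{Gey26}, which is in turn a variant of Shishikura's surgery principle \cite{Shi87}. For a map $Q\colon V\to\C$, \emph{orbits are stopped} at their first point outside $V$.

\begin{prop}[Stopped pullback]\label{prop_stop}
There are absolute constants $k_0,C>0$ with the following property. Let $V\subset\D_R$ be open, and let $Q\colon V\to\C$ be quasiregular and nowhere locally constant. Let $W\subset V$ be open, possibly empty, with $Q(W)\subset W$, and let $\nu_0$ be a $Q$-invariant Beltrami coefficient on $W$ with $|\nu_0|\leq k$. Let $S\subset V\setminus W$ be a Borel set such that
\[ |\bar\partial Q|\leq k|\partial Q| \ \text{ a.e.\ on } S, \qquad \bar\partial Q=0 \ \text{ a.e.\ on } V\setminus(W\cup S). \]
Suppose that no orbit meets $S$ more than $M$ times, and that $(M+1)k\leq k_0$. Then there is a quasiconformal map $\Phi\colon\C\to\C$ such that
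\begin{enumerate}[label=(\alph*)]
\item $|\Phi(z)-z|\leq CR(M+1)k$ for all $z\in\C$;
\item $\Phi\circ Q\circ\Phi^{-1}$ is holomorphic on $\Phi(V)$;
\item the Beltrami coefficient of $\Phi$ equals $\nu_0$ on $W$, and vanishes at almost every point whose orbit avoids $W\cup S$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\nu=0$ outside $V$, and let $z\in V$. If the orbit of $z$ first enters $W$ at time $n$, let $\nu(z)$ be the pullback of $\nu_0$ by $Q^n$. Otherwise, let $\nu(z)$ be the pullback of $0$ by $Q^n$, where $n$ is the time immediately after the last visit to $S$, and $n=0$ if there is no visit. Then $\nu$ is $Q$-invariant on $V$, and $|\nu|\leq\tanh((M+1)\operatorname{artanh}k)\leq (M+1)k$. Let $\Phi$ be the principal solution of the Beltrami equation for $\nu$; see \cite[Chapter 5]{AIM09}. Then (b) and (c) hold. Moreover, $\Phi-\id$ is the Cauchy transform of $(I-\nu\mathcal B)^{-1}\nu$, where $\mathcal B$ is the Beurling transform. This function is supported in $\D_R$, and its $L^4$-norm is at most $2\|\nu\|_4$ if $k_0$ is small. H\"older's inequality now gives (a).
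\end{proof}

For a non-degenerate continuum $E\subset\C$, we denote by $G_E$ the Green function of $\C\setminus\Fill(E)$ with pole at infinity, extended by zero. The next result is a uniform version of the Bernstein--Walsh theorem.

\begin{prop}[Polynomial approximation]\label{prop_BW}
Let $0<t\leq1$, and let $F$ be holomorphic on $\{G_E<t\}$, with $|F|\leq M$. For each $n\geq1$ there is a polynomial $P$ of degree at most $n$ such that
\[ \max_E|F-P|\leq CMt^{-4}e^{-nt/2}\qquad\text{and}\qquad |P|\leq e^{nG_E}\max_E|P| \ \text{ on }\C, \]
where $C$ is an absolute constant.
\end{prop}

\begin{proof}
Expand $F=\sum a_k\mathcal F_k$ in the Faber polynomials of $\Fill(E)$; then $|a_k|\leq Me^{-kt}$, see \cite[Chapter I, \S6]{Gai87}. Let $\gamma$ be the capacity of $E$, and let $k\geq1$. By the distortion theorem for the exterior Riemann map, the curve $\{G_E=1/k\}$ has length at most $Ck\gamma$, and distance at least $\gamma/(Ck^2)$ from $E$. The Cauchy integral for $\mathcal F_k$ over this curve gives $|\mathcal F_k|\leq Ck^3$ on $E$. So the $n$-th partial sum satisfies the first inequality. The second is Bernstein's lemma \cite[Theorem 5.5.7]{Ran95}.
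\end{proof}

Our last tool says that a domain attached through a narrow neck can be parametrized with small distortion, whatever its shape.

\begin{prop}[Attaching a tongue]\label{prop_tongue}
Let $H$ be univalent near $\cD$, let $\Omega=H(\D)$, and let $\Delta$ be a polar square centred at $w_0$. Let $T_j$ be Jordan domains such that $\overline{T}_j\cap\overline\Omega$ is an arc of $\partial\Omega$ containing $H(w_0)$, whose diameter tends to zero. Then for large $j$ there are homeomorphisms $X_j\colon\cD\to\overline\Omega\cup\overline T_j$ that agree with $H$ outside $\Delta$ and are quasiconformal in $\D$. As $j\to\infty$, their dilatations tend to $1$, and $X_j\to H$ locally uniformly in~$\D$.
\end{prop}

\begin{proof}
Let $h_j$ be the conformal map from $\D$ onto the interior of $\overline\Omega\cup\overline T_j$, which is a Jordan domain, normalized so that $g_j=h_j^{-1}\circ H$ satisfies $g_j(0)=0$ and $g_j'(0)>0$. By reflection, $g_j$ extends to a univalent map on the complement, in the sphere, of an arc of $\partial\D$ that shrinks to $w_0$. These maps fix $0$ and $\infty$ and have modulus one on $\partial\D$. Hence they form a normal family, and each limit is univalent off $w_0$, thus a M\"obius map, and thus the identity.

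Let $\chi$ be a smooth real function that vanishes on $\frac12\Delta$ and equals $1$ outside $\Delta$, and put $\kappa_j(w)=w\exp\bigl(\chi(w)\log(g_j(w)/w)\bigr)$. Then $\kappa_j$ preserves $\partial\D$ and tends to the identity in $C^1(\cD)$. So it is a diffeomorphism of $\cD$ for large $j$, and $X_j=h_j\circ\kappa_j$ is as required.
\end{proof}

\section{Models and free points}\label{sec_models}

In this section, we introduce the objects on which the induction runs.

\begin{defn}[Models]\label{def_model}
Let $R>0$, and let $H$ be univalent near $\cD$, with $|H(0)|<R$. We denote
\[ \Omega=H(\D),\qquad K=\cD_R,\qquad A=\Fill(K\cup\overline\Omega). \]
A point $w\in\partial\D$ is \emph{free} if $H(w)\in\partial A\setminus K$. A pair $(F,H)$ is a \emph{model of radius $R$} if there is a free point, $F$ is holomorphic on a connected neighbourhood of $A$, and
\[ F(H(w))=H(\lambda w)\qquad\text{for all } w\in\cD . \]
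The model is \emph{prepared} if there is $w_*\in\partial\D$ such that $|H(w_*)|=\max_{\cD}|H|>R$ and $\lambda^{-1}w_*$ is free.
\end{defn}

Near the image of a free point, $A$ coincides with $\overline\Omega$. In particular, the free points form an open subset of $\partial\D$. A point $w$ with $H(w)\notin K$ is free whenever $H(w)$ is joined to $\infty$ by a path that otherwise avoids $K\cup\overline\Omega$; so the point $w_*$ above is free. Note also that the conjugacy persists on a neighbourhood of $\cD$, and that $F'\neq0$ on $\overline\Omega$.

\begin{defn}[Approximation of models]
A model $(F,H)$ of radius $R$ is \emph{approximated} by the models $(F_j,H_j)$ if these have radii at least $R$, $F_j\to F$ uniformly on $\cD_R$, and $H_j\to H$ locally uniformly in $\D$.
\end{defn}

By a diagonal argument, approximations can be composed. We shall use the following neighbourhoods of $A$, which leave two arcs of $\partial\Omega$ exposed.

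\begin{observation}[Envelopes]\label{obs_envelope}
Let $a,a'\subset\partial\Omega$ be disjoint closed arcs consisting of images of free points. In every neighbourhood of $A$ there is a closed, piecewise smooth Jordan domain $\overline B\supset A$ such that $\partial B\cap A=a\cup a'$, and such that $\partial B$ leaves $\partial\Omega$ at right angles at the endpoints of these arcs. We call $B$ an \emph{envelope} if $F$ is holomorphic near~$\overline B$.
\end{observation}

\begin{proof}
The conformal map $\varphi\colon\C\setminus\cD\to\C\setminus A$ extends conformally across the two intervals of $\partial\D$ that correspond to $a$ and $a'$. Take for $\partial B$ the image of the curve formed by these intervals, radial segments of small length $s$ at their endpoints, and two arcs of $\partial\D_{1+s}$.
\end{proof}

The image of a boundary point can be moved far away at no cost if both the point and its preimage are free. The next result arranges for this.

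\begin{prop}[Preparing a model]\label{prop_prepare}
Every model can be approximated by prepared models of the same radius.
\end{prop}

\begin{proof}
Define the \emph{gap} of a model as the least $m\geq1$ for which there is $w_0\in\partial\D$ such that $w_0$ and $\lambda^{-m}w_0$ are both free. It is finite because $\alpha$ is irrational. We show that a model of gap $m\geq2$ is approximated by models of smaller gap, and that a model of gap $1$ is approximated by prepared models. The proposition then follows by induction.

Put $w_j=\lambda^{-j}w_0$, and choose an envelope $B$ whose two arcs contain $H(w_0)$ and $H(w_m)$ in their interiors. For $0<j<m$ the point $w_j$ is not free, and so $H(w_j)\in B$.

\smallskip
\emph{Lifting a path.} Let $\gamma_0\colon[0,\infty)\to\C$ be a smooth simple path from $H(w_0)$ to $\infty$ that leaves $\partial\Omega$ orthogonally. We choose it so that, for $t>0$, it avoids $\overline B$ and the finitely many points $F^j(c)$, where $0<j<m$, $F'(c)=0$ and $c,\dots,F^{j-1}(c)\in\overline B$. For $0<j<m$ define $\gamma_j$ by
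\[ \gamma_j(0)=H(w_j),\qquad F\circ\gamma_j=\gamma_{j-1}. \]
These lifts meet no critical point, and can be continued for as long as they all remain in $\overline B$. For $t>0$ they avoid $\overline\Omega$, since $F(\overline\Omega)=\overline\Omega$. They are simple because $\gamma_0$ is. They are also pairwise disjoint, and disjoint from $\gamma_0$. Indeed, if $\gamma_i(t)=\gamma_j(t')$ with $i<j$, then $\gamma_0(t)=\gamma_{j-i}(t')\in\overline B$. This forces $t=0$, then $t'=0$, and then $w_0=w_{j-i}$, which is false.

Suppose that $m\geq2$. Since $F$ is bounded on $\overline B$, there is a first time $t_*$ at which some lift $\gamma_{j_*}$, with $0<j_*<m$, reaches $\partial B$. Fix $t_1\in(0,t_*)$ so that $\gamma_{j_*}([t_1,t_*])\cap K=\emptyset$. If $m=1$, fix instead $t_1$ with $|\gamma_0(t_1)|>2+\max_{\overline B}|z|$.

There are a neighbourhood $\mathcal N$ of $\gamma_0([0,t_1])$ and univalent maps $\psi_j\colon\mathcal N\to\C$, $0\leq j<m$, with pairwise disjoint images, such that $\psi_0=\id$ and
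\[ F\circ\psi_j=\psi_{j-1},\qquad \psi_j\circ\gamma_0=\gamma_j,\qquad \psi_j(\mathcal N)\subset B\qquad(0<j<m). \]
If $m\geq2$, we may assume that $\psi_j(\mathcal N)$ avoids $\gamma_{j_*}([t_1,t_*])$ for $j\neq j_*$. Let $\Delta_0$ be a polar square centred at $w_0$, and $\Delta_j=\lambda^{-j}\Delta_0$. We take it so small that $\overline\Delta_0,\dots,\overline\Delta_m$ are disjoint, that $H(\overline\Delta_0)\subset\mathcal N$, and that $\psi_j(H(w))=H(\lambda^{-j}w)$ on $\Delta_0$. We also require that, for $i\in\{0,m\}$, the set $H(\overline\Delta_i)$ avoids $K$ and has a neighbourhood in which $B$ coincides with $\Omega$.

\smallskip
\emph{The surgery.} Thicken $\gamma_0((0,t_1))$ to a Jordan domain $T$ with $\overline T\subset\mathcal N$, such that $\overline T\cap\overline B$ is a very short arc of $\partial\Omega$ around $H(w_0)$, and $\overline T$ meets $\gamma_0([t_1,\infty))$ only in $\gamma_0(t_1)$. Let $X_0$ be given by Proposition \ref{prop_tongue} for $T$ and $\Delta_0$, and define $X\colon\cD\to\C$ by
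\[ X(w)=\begin{cases}\psi_j(X_0(\lambda^jw)) & \text{if } w\in\Delta_j \text{ with } 0\leq j<m,\\ H(w)&\text{otherwise.}\end{cases} \]
The tongues $\psi_j(\overline T)$ are disjoint and meet $\overline\Omega$ only along their bases. So $X$ is an embedding. Its dilatation tends to $1$ as the base of $T$ shrinks, and
\[ X(\lambda w)=F(X(w))\qquad\text{for } w\in\cD\setminus(\Delta_0\cup\Delta_m). \]
The Jordan domain $B'=\inte(\overline B\cup\overline T)$ is the union of the open sets $W=X(\D)$ and $B\setminus H(\overline\Delta_0\cup\overline\Delta_m)$. Define $Q(z)=X(\lambda X^{-1}(z))$ on the first set and $Q=F$ on the second; these definitions agree on the overlap. Apply Proposition \ref{prop_stop} to $Q\colon B'\to\C$, with $S=\emptyset$ and with $\nu_0$ the Beltrami coefficient of $X^{-1}$. We obtain $\Phi$, uniformly close to the identity, such that $\Phi\circ X$ is conformal in $\D$ and $\widetilde F=\Phi\circ Q\circ\Phi^{-1}$ is holomorphic on the Jordan domain $\Phi(B')$. For $r<1$ close to $1$, put
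\[ \widetilde H(w)=\Phi(X(rw)). \]
Then $\Fill(K\cup\widetilde H(\cD))\subset\Phi(B')$ and $\widetilde F(\widetilde H(w))=\widetilde H(\lambda w)$. Moreover, $\widetilde F\to F$ on $K$ and $\widetilde H\to H$ locally uniformly, as the base of $T$ shrinks and $r\to1$.

\smallskip
\emph{Free points.} Let $w\in\partial\D$, and suppose that $X(w)$ is joined to $\infty$ by a path that avoids a fixed neighbourhood of $K$, and meets $X(\cD)$ only in $X(w)$. Extending this path by $X([r,1]w)$ and applying $\Phi$, we see that $w$ is free for $\widetilde H$ if $r$ is close enough to $1$. This applies simultaneously to all $w\in\partial\D\cap(\Delta_0\cup\Delta_m)$, as their images under $X$ lie on $\partial B'$. In particular, $(\widetilde F,\widetilde H)$ is a model of radius $R$.

If $m\geq2$, it also applies to $w=X^{-1}(\gamma_{j_*}(t_1))\in\Delta_{j_*}$: follow $\gamma_{j_*}$ up to $\gamma_{j_*}(t_*)\in\partial B'$, and continue outside $\overline{B'}$. Since $\lambda^{j_*}w\in\Delta_0$, the new gap is at most $j_*<m$. If $m=1$, let $w_*\in\partial\D$ maximize $|\widetilde H|$. By the choice of $t_1$, we have $|\widetilde H(w_*)|>R$ and $X(rw_*)\in\overline T$. Thus $w_*\in\Delta_0$, so $\lambda^{-1}w_*\in\Delta_1$ is free, and the new model is prepared.
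\end{proof}

\section{Models of small growth}\label{sec_growth}

Theorem \ref{thm_liouville} will follow by repeated use of the next result.

\begin{thm}[Enlarging a model]\label{thm_step}
Let $\alpha$ be a Liouville number, and let $\eps>0$. Every model can be approximated by models $(\widetilde F,\widetilde H)$ whose radii $\widetilde R$ tend to infinity and satisfy
\[ \log\max_{|z|\leq\widetilde R}|\widetilde F(z)|\leq\widetilde R^{\,1/2+\eps}. \]
\end{thm}

We start by fixing the objects needed in the proof.

\begin{discussion}[Fixed data]\label{dis_fixed}
By Proposition \ref{prop_prepare}, we may assume that the model $(F,H)$ is prepared. After rotating both planes, $w_*=1$ and $H(1)>0$. Since $|H|$ is maximal at $1$, we also have $H'(1)>0$. The closed cone
\[ \Lambda=\{H(1)+se^{it}:s\geq0,\ |t|\leq\pi/4\} \]
meets $A$ only in $H(1)$. Choose an envelope $B$, with $H(1)$ and $H(\lambda^{-1})$ in the interiors of its two arcs, such that $\overline B\cap\Lambda=\{H(1)\}$. Let $\Delta_0$ be a small polar square centred at $1$, and $\Delta_1=\lambda^{-1}\Delta_0$, such that $H(\overline\Delta_0\cup\overline\Delta_1)$ avoids $K$ and has a neighbourhood in which $B$ coincides with $\Omega$. Put
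\[ A_0=\overline B\setminus H(\Delta_0\cup\Delta_1), \]
so that $K\subset\inte A_0$. Let $V$ be a bounded open neighbourhood of $A_0$ such that $F$ is holomorphic near $\overline V$, and $\overline V$ avoids both $\Lambda$ and $H(\frac12\overline\Delta_0\cup\frac12\overline\Delta_1)$. Finally, fix $0<\theta<10^{-3}$ so small that
\[ \beta:=\frac{\pi}{2\pi-600\,\theta}<\frac12+\eps . \]
From now on, $c$ and $C$ denote positive constants that depend only on these data.
\end{discussion}

\begin{discussion}[The large parameter]
Let $n\to\infty$ along a sequence on which $\log q_{n+1}/\log q_n\to\infty$, and define
\[ \ell=\frac{\log q_{n+1}}{20},\qquad N=q_n\lceil\ell^2\rceil,\qquad \eta=\frac1{N\ell},\qquad L=e^{\theta\ell/2},\qquad \omega=e^{2\pi ip_n/q_n}. \]
All statements below are for sufficiently large $\ell$, and $o(\cdot)$ refers to $\ell\to\infty$. We have $\omega^N=1$, and $\lambda=\omega e^{it_0}$ with $|t_0|\leq2\pi e^{-20\ell}$. The Liouville property enters only through
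\begin{equation}\label{eq_eta}
\log(1/\eta)=o(\ell).
\end{equation}
\end{discussion}

\begin{discussion}[A rotation domain with spikes]\label{dis_spikes}
The map $\tau(\xi)=\log\frac{1+\xi}{1-\xi}$ takes $\D$ conformally onto the strip $\{|\Ima\tau|<\pi/2\}$. Hence
\[ \Psi(w)=w\left(\frac{\tau(w^N)}{\ell w^N}\right)^{1/N},\qquad \Psi'(0)>0, \]
is univalent in $\D$ and commutes with multiplication by $\omega$. It tends to the identity locally uniformly as $\ell\to\infty$. Define $r\in(0,1)$ by $\tau(r^N)=\ell$. Since the Taylor coefficients of $\tau$ are non-negative,
\begin{equation}\label{eq_Y}
Y:=\Psi(\cD_r)\subset\{y\in\cD:|\Ima(\ell y^N)|\leq\pi/2\}.
\end{equation}
The set $Y$ has $2N$ thin spikes that reach the unit circle, one of them at $\Psi(r)=1$.

From $\ell\Psi(w)^N=\tau(w^N)$ and $\sinh\tau(\xi)=2\xi/(1-\xi^2)$, we see that the curves $t\mapsto\Psi(e^{it}w)$ solve the equation
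\[ \dot y=iy\,\frac{\sinh(\ell y^N)}{\ell y^N}. \]
This vector field is entire, and is bounded by $e^{3\ell}$ on $\D_{1+1/N}$. Let $\sigma$ be its time-$t_0$ map, followed by multiplication by $\omega$. Then $\sigma$ is holomorphic on $\D_{1+1/(2N)}$, where
\begin{equation}\label{eq_sigma}
|\sigma(y)-\omega y|+|\sigma(y)-\lambda y|\leq e^{-16\ell}.
\end{equation}
Moreover, $\sigma(\Psi(w))=\Psi(\lambda w)$ for $|w|\leq r$.
\end{discussion}

\begin{discussion}[Stretching one spike]\label{dis_J}
For $y\in\D_{1+1/(2N)}$ we write
\[ x=N(y-1),\qquad u=\frac1{1-x},\qquad b(y)=\exp\bigl(\theta\ell(u-\tfrac12)\bigr),\qquad J=H+b. \]
For $1\leq k\leq6$, we cut a notch on each side of the spike at $1$:
\[ D_k=\cD_{1+k\eta}\setminus\Bigl\{y:\ \Rea x>-2.4+\tfrac k{20},\ \ \tfrac{30k}\ell<|\Ima x|<2.4-\tfrac k{20}\Bigr\}. \]
Let $D_k^*=D_k\cap\omega^{-1}D_k$, which has notches at $\omega^{-1}$ as well. The $\eta$-neighbourhood of $D_k$ lies in $D_{k+1}$. Thus, by \eqref{eq_sigma}, $\sigma(D_k^*)\subset\inte D_{k+1}$.

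We note that $Y\subset D_1^*$. Indeed, if $y\in\cD$ lies in a notch of $D_1$, then $y^N=e^x+O(1/N)$, and so $|\Ima(\ell y^N)|\geq30e^{-2.35}-o(1)>\pi/2$. By \eqref{eq_Y}, $Y\subset D_1$; and $\omega Y=Y$.

Finally, let
\[ \Pi=\{y\in D_6:\Rea x\geq-3,\ |\Ima x|\leq180/\ell\},\qquad D'=\{y\in\cD_{1+6\eta}:\Rea u\leq2/5\}. \]
The set $\Pi$ is convex. On $D_6\setminus\Pi$ we have
\begin{equation}\label{eq_outside}
\Rea x\leq-2.1\quad\text{or}\quad|\Ima x|\geq2.1,
\end{equation}
and hence $\Rea u\leq1/3$. So $D_6\subset\Pi\cup D'$. Since $|u|\leq1/(1-6/\ell)$ on $D_6$, we obtain
\begin{equation}\label{eq_b}
|b|\leq\eps_1:=e^{-\theta\ell/10}\ \text{ on } D',\qquad |J|\leq CL\ \text{ on } D_6 .
\end{equation}
By \eqref{eq_eta}, $\eps_1$ is smaller than any fixed power of $\eta$.
\end{discussion}

\begin{proof}[Proof of Theorem \ref{thm_step}]
We first show that $J$ can be used as a coordinate.

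\begin{claim}\label{claim_J}
The map $J$ is injective on $D_6$, and $|J'|\geq c$ there. On $\Pi$, we have $|\arg b|\leq200\theta$, $|\arg J'|\leq200\theta+o(1)$ and $|J'|\geq c|b|/\eta$.
\end{claim}

\begin{proof}[Proof of claim \ref{claim_J}]
On $\Pi$ we have $|\Ima u|\leq200/\ell$, and so $|\arg b|\leq200\theta$. There, also, $b'=\theta u^2b/\eta$, $\arg u=o(1)$, $|u|\geq1/5$ and $H'=H'(1)+o(1)$. This gives the estimates on $\Pi$. As $\Pi$ is convex and $\Rea J'>0$, the map $J$ is injective on $\Pi$.

Since $|du/dy|\leq4N$, we have $\Rea u\leq0.44$ within distance $1/(100N)$ of $D'$. Thus $|b|\leq e^{-0.06\theta\ell}$ on that neighbourhood. By Cauchy's estimate and \eqref{eq_eta}, both $b'$ and the Lipschitz constant of $b$ on $D'$ are $o(1)$. As $H$ is bi-Lipschitz near $\cD$, the map $J$ is injective on $D'$, with $|J'|\geq c$.

It remains to exclude that $J(y)=J(y')$ with $y\in\Pi\setminus D'$ and $y'\in D_6\setminus\Pi$. In that case $\Rea x>-1.5$, and, with $\zeta=Nb(y)/H'(1)$,
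\[ H(y')=H(1)+\frac{H'(1)}N\bigl(x+\zeta+o(1)\bigr). \]
Since $|H(y')|\leq H(1)+O(\eta)$, it follows that $\Rea\zeta\leq1.5+o(1)$. As $|\arg\zeta|\leq0.2$, we get $\Rea\zeta\geq0$ and $|\Ima\zeta|\leq1$. Then $N(y'-1)=x+\zeta+o(1)$, which contradicts \eqref{eq_outside} for $y'$.
\end{proof}

Define $g=J\circ\sigma\circ J^{-1}$ on $J(D_6)$. Our next goal is to glue $g$ to $F$. Let
\[ U=V\cup J(\inte D_3^*). \]

\begin{claim}\label{claim_glue}
There are a quasiconformal map $\Phi_1$ with $|\Phi_1-\id|\leq Ce^{-\theta\ell/20}$ on $\C$, and a holomorphic map $F_1$ on $\Phi_1(U)$, with the following properties. We have $|F_1|\leq CL$, and $F_1\to F$ uniformly near $K$. The map $H_1=\Phi_1\circ J\circ\Psi$ is univalent on $\D_r$, tends to $H$ locally uniformly in $\D$, and satisfies $F_1(H_1(w))=H_1(\lambda w)$.
\end{claim}

\begin{proof}[Proof of claim \ref{claim_glue}]
By Claim \ref{claim_J}, $J(\Pi)$ lies within distance $O(1/N)$ of $\Lambda$, and so avoids $\overline V$. On the rest of $D_6$, we have $|J-H|\leq\eps_1$. Hence, if $y\in D_6$ and $J(y)\in V$, then $y\notin\frac13\Delta_0\cup\frac13\Delta_1$. For $y\in D_6$ outside $\frac14\Delta_0\cup\frac14\Delta_1$, both $y$ and $\sigma(y)$ are at a definite distance from $1$, and so
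\begin{equation}\label{eq_gF}
g(J(y))=H(\lambda y)+O(\eps_1)=F(J(y))+O(\eps_1).
\end{equation}
Let $\chi_0$ be smooth, equal to $1$ on $[0,1+5\eta]$ and to $0$ on $[1+5.5\eta,\infty)$, with $0\leq\chi_0\leq1$ and $|\chi_0'|\leq C/\eta$. On $V$, define
\[ Q=F+\chi_0(|J^{-1}|)\,(g-F)\ \text{ in } J(D_6),\qquad Q=F\ \text{ elsewhere}. \]
Then $Q$ is smooth, and it is holomorphic outside the collar
\[ S=V\cap J(\{y\in D_6:|y|>1+5\eta\}). \]
By \eqref{eq_gF} and Cauchy's estimate, and since $F'\neq0$ on $\partial\Omega$, we have $|\bar\partial Q/\partial Q|\leq C\eps_1/\eta\leq e^{-\theta\ell/20}$ on $S$.

There is $M_0$, independent of $\ell$, such that every orbit of $w\mapsto\lambda w$ on $\partial\D$ enters $\frac14\Delta_0$ within $M_0$ steps. Since $Q=F+O(\eps_1)$, every $Q$-orbit that starts within distance $O(\eta)$ of $\partial\Omega$ leaves $V$ within $M_0$ steps. So Proposition \ref{prop_stop} applies with $W=\emptyset$, and provides $\Phi_1$.

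Orbits that start in $J(D_4)$ avoid $S$. Indeed, for as long as such an orbit stays in $V\setminus S$, it follows $\sigma$ in the coordinate $y$, and $|y|$ changes by at most $e^{-16\ell}$ at each step. To reach $S$, it would have to spend more than $M_0$ consecutive steps in $V$ with $1+4\eta\leq|y|\leq1+5\eta$, which is impossible. Hence $\Phi_1$ is conformal on $J(\inte D_4)$. This set contains both $J(\inte D_3^*)$ and its image under $g$. Therefore
\[ F_1=\Phi_1\circ Q\circ\Phi_1^{-1}\ \text{ on }\Phi_1(V),\qquad F_1=\Phi_1\circ g\circ\Phi_1^{-1}\ \text{ on }\Phi_1(J(\inte D_3^*)) \]
defines a holomorphic map; the two formulas agree on the overlap. The remaining assertions follow from \ref{dis_spikes}, \eqref{eq_b} and the inclusion $Y\subset D_1^*$.
\end{proof}

We shall approximate $F_1$ on the continuum
\[ E=A_0\cup J(D_2^*). \]
By Claim \ref{claim_J} and Koebe's $\frac14$-theorem, $J(D_2^*)$ contains the $c\eta$-neighbourhood of $J(D_1^*)$. Since $|\Phi_1-\id|=o(\eta)$, it follows that $H_1(\D_r)\subset E$. The exponent $1/2$ comes from the following estimate.

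\begin{claim}\label{claim_green}
We have $G_E\geq L^{-\beta-o(1)}$ uniformly on $\C\setminus\Phi_1(U)$.
\end{claim}

\begin{proof}[Proof of claim \ref{claim_green}]
By Claim \ref{claim_J} and \eqref{eq_b}, for suitable constants $c_0,C_0$, the set $E$ lies in the circular sector
\[ \{z:|\arg(z+c_0)|\leq300\theta,\ |z+c_0|\leq C_0L\}. \]
Up to translation and scaling by $L$, this is a fixed sector whose exterior angle at the vertex is $\pi/\beta$. Comparing Green functions, we get
\[ G_E\geq cL^{-\beta}\quad\text{on}\quad\Gamma=\{z:|z+c_0|\geq1,\ |\arg(z+c_0)|\geq\pi/4\}. \]
Fix $z\notin\Phi_1(U)$. It is enough to join $z$ to $\Gamma$ by a path in $\C\setminus E$ such that
\begin{equation}\label{eq_path}
\int\frac{|d\zeta|}{\dist(\zeta,E)}\leq C\log\frac1\eta .
\end{equation}
Indeed, Harnack's inequality then gives $G_E(z)\geq c\eta^CL^{-\beta}$, and \eqref{eq_eta} applies.

The set $U$ contains a fixed neighbourhood of $A_0$. By Koebe's theorem, it also contains the disc of radius $c\eta|J'(y)|$ around $J(y)$, for each $y\in D_2^*$. So, by Claim \ref{claim_J}, we have $\dist(z,E)\geq c\eta$, and $\dist(z,E)\geq c|z|$ if $|z|\geq C_1$, where $C_1$ is a large constant.

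Suppose that $|z|\geq C_1$. On a piece of $\Pi$ of length $O(\eta)$, the function $\log b$ is affine, with positive slope, up to an error $o(1)$. Also, $J=b+O(1)$. Hence, at scale $|z|$ and up to an error $o(|z|)+O(1)$, the set $E$ is a narrow sector with vertex $0$, symmetric about the positive real axis and possibly truncated by a circle centred at $0$. We follow the circle $\{|\zeta|=|z|\}$ from $z$ away from the positive real axis. This path stays at distance at least $c|z|$ from $E$ and reaches $\Gamma$, so the integral in \eqref{eq_path} is bounded.

Now suppose that $|z|<C_1$. On $D'$ the map $J$ is $C^1$-close to $H$, with $J-H=o(\eta)$. Thus $E$ is obtained from $\overline B$ by three changes.
\begin{itemize}
\item The two arcs of $\partial B\cap\partial\Omega$ are moved outwards by $O(\eta)$. They still meet the rest of $\partial B$ at nearly right angles.
\item Two notches are cut near $H(\omega^{-1})$, and two near $H(1)$. After magnification by $N$, they converge to rectangles of fixed size that are open on the outer side.
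\item The spike between the notches at $H(1)$ is replaced by $J(\Pi\cap D_2)$. By Claim \ref{claim_J}, its sides are graphs over the real axis of slope at most $\tan(0.2)+o(1)$. In the coordinate $N(\zeta-H(1))/H'(1)$, it has half-width at most $1$ where it leaves the notches, while their outer sides are at height about $\pm2.3$.
\end{itemize}
Accordingly, we move from $z$ away from the nearest side or corner of $E$. If $z$ is in or near a notch, we go on to the middle of that notch, out through its open side, and then along the bisector of the angle between the direction of the spike and $\partial\Omega$. If $z$ is beside the long spike, we move vertically away from it. In each case, after length $s$ the distance to $E$ is at least $c(\eta+s)$, and after a bounded length we reach a point at distance at least $c$ from $\overline B\cup\Lambda$. Since $\C\setminus(\overline B\cup\Lambda)$ is a fixed connected open set, we can continue to $\Gamma$ at bounded cost. This proves \eqref{eq_path}.
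\end{proof}

By Claim \ref{claim_green}, $F_1$ is holomorphic on $\{G_E<t\}$ for some $t=L^{-\beta-o(1)}$. Apply Proposition \ref{prop_BW} with degree $\lceil4\ell^2/t\rceil=L^{\beta+o(1)}$. As $E\subset\D_{CL}$ is a continuum of diameter at least $cL$, we have $G_E\leq C$ on $\D_L$. We obtain a polynomial $P$ with
\begin{equation}\label{eq_P}
|P-F_1|\leq e^{-\ell^2}\ \text{ on }E,\qquad \log|P|\leq L^{\beta+o(1)}\ \text{ on }\D_L .
\end{equation}

It remains to restore the rotation domain. Put $r_0=r-e^{-2\ell}$ and $\delta=e^{-10\ell}$. By Koebe's distortion theorem, Cauchy's estimate and \eqref{eq_b},
\begin{equation}\label{eq_H1}
e^{-3\ell}\leq|H_1'|\leq e^{3\ell}\qquad\text{on }\D_{r_0+4\delta}.
\end{equation}
Since $1-r^N=(2+o(1))e^{-\ell}$, we have $\tau(r_0^N)=\ell+o(1)$. So $x=o(1/\ell)$ at $y=\Psi(r_0)$, and $|H_1(r_0)|=(1+o(1))L$. Let $w_1$ be a point of $\partial\D_{r_0}$ at which $|H_1|$ is largest, and let
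\[ Z=H_1(\{w:|w-w_1|\leq3\delta\}). \]
By \eqref{eq_H1}, $Z$ lies outside $\D_{2L/3}$.

Let $\chi_1$ be smooth, equal to $1$ on $[0,r_0+\delta]$ and to $0$ on $[r_0+2\delta,\infty)$, with $0\leq\chi_1\leq1$ and $|\chi_1'|\leq C/\delta$. Define
\[ Q_2=P+\chi_1(|H_1^{-1}|)\,(F_1-P)\ \text{ in }H_1(\D_r),\qquad Q_2=P\ \text{ elsewhere}. \]
This map is holomorphic outside $S_2=H_1(\{r_0+\delta\leq|w|\leq r_0+2\delta\})$. By \eqref{eq_P}, \eqref{eq_H1} and Cauchy's estimate, $|\bar\partial Q_2/\partial Q_2|\leq e^{-\ell^2/2}$ on $S_2$. By the same estimates and Koebe's theorem,
\[ Q_2(H_1(w))=H_1(w')\quad\text{with}\quad|w'-\lambda w|\leq e^{-\ell^2/2},\qquad\text{whenever }|w|\leq r_0+3\delta . \]
The points $\lambda^j$, $0\leq j<q_{n+1}$, come within distance $10/q_{n+1}$ of every point of $\partial\D$. As $q_{n+1}=e^{20\ell}$, both this distance and the accumulated error $q_{n+1}e^{-\ell^2/2}$ are $o(\delta)$. Consequently, every orbit that starts in $S_2$ enters $Z$ within $q_{n+1}$ steps.

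Apply Proposition \ref{prop_stop} to $Q_2$ on $V_2=\D_{C_2L}\setminus Z$, where $C_2$ is so large that $\D_{C_2L}$ contains $E$ and $\cD_L$. We take $W=\emptyset$, $S=S_2\cap V_2$ and $M=q_{n+1}$. We obtain $\Phi_2$ with
\[ |\Phi_2-\id|\leq CLe^{20\ell-\ell^2/2}=o(1). \]
The set $W_2=H_1(\D_{r_0+\delta})$ is invariant under $Q_2$ and disjoint from $S_2$, so $\Phi_2$ is conformal on it. Define
\[ \widetilde F=\Phi_2\circ Q_2\circ\Phi_2^{-1},\qquad\widetilde H(w)=\Phi_2(H_1(r_0w)),\qquad\widetilde R=L/2 . \]
Then $\widetilde F$ is holomorphic on $\Phi_2(V_2\cup W_2)$, the map $\widetilde H$ is univalent near $\cD$, and $\widetilde F(\widetilde H(w))=\widetilde H(\lambda w)$.

To see that this is a model of radius $\widetilde R$, consider $A'=\Phi_2^{-1}(\cD_{\widetilde R})\cup H_1(\cD_{r_0})$. The set $Z\setminus H_1(\cD_{r_0})$ is connected and disjoint from $A'$. By the open mapping theorem at $w_1$, it contains points of larger modulus than every point of $A'$. So it lies in the unbounded component of $\C\setminus A'$. Hence $\Fill(A')\subset V_2\cup W_2$, and $w_1/r_0$ is a free point for $\widetilde H$.

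Finally, $K\subset\inte A_0\subset E$, and $|Q_2-F_1|\leq e^{-\ell^2}$ on $E$. Thus Claim \ref{claim_glue} shows that these models approximate $(F,H)$ as $\ell\to\infty$. By \eqref{eq_P}, we have $\log|\widetilde F|\leq L^{\beta+o(1)}$ on $\cD_{\widetilde R}$. Since $\beta<\frac12+\eps$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_liouville}]
Let $H_0(w)=20w/(2-w)$ and $F_0(z)=H_0(\lambda H_0^{-1}(z))$. Then $\cD\subset H_0(\D)$, and $(F_0,H_0)$ is a model of radius $R_0=1$. The M\"obius map $F_0$ has a finite pole, so $F_0''(0)\neq0$. Choose $\eps_j>0$ with
\[ \sum_{j\geq0}\eps_j<\min\{1,|F_0''(0)|/2\}. \]
Suppose that a model $(F_j,H_j)$ of radius $R_j$ has been constructed. Since it has a free point, we can choose $s_j\in(1-2^{-j-1},1)$, increasing in $j$, with $\max_{|w|\leq s_j}|H_j(w)|>R_j$. By Theorem \ref{thm_step}, there is a model $(F_{j+1},H_{j+1})$ of radius $R_{j+1}>R_j+1$ such that
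\[ |F_{j+1}-F_j|<\eps_j\ \text{ on }\cD_{R_j},\qquad|H_{j+1}-H_j|<\eps_j\ \text{ on }\cD_{s_j}, \]
and $\log|F_{j+1}|\leq R_{j+1}^{1/2+1/(j+1)}$ on $\cD_{R_{j+1}}$.

The maps $F_j$ converge locally uniformly to an entire function $f$, and the maps $H_j$ converge locally uniformly in $\D$ to a map $h$ with $f(h(w))=h(\lambda w)$. As $\sup|h|\geq R_j-1$ for all $j$, the map $h$ is unbounded. In particular it is not constant, and so it is univalent by Hurwitz's theorem. By Cauchy's estimate, $f''(0)\neq0$. So $f$ realizes $\alpha$, with an unbounded Siegel disc. Since Siegel discs of polynomials are bounded, $f$ is transcendental. Moreover,
\[ \log M(R_j,f)\leq R_j^{1/2+1/j}+1\qquad(j\geq1), \]
and hence $\underline\rho(f)\leq1/2$.

The reverse inequality is the unbounded case of \cite[Theorem 1.2(ii)]{Gey26}; we include a short argument. For each $r>|h(0)|$ there is $s\in(0,1)$ with $\max_{|w|=s}|h(w)|=r$. At a point $w$ where this maximum is attained, $|f(h(w))|=|h(\lambda w)|\leq r$. So the minimum modulus satisfies $m(r,f)\leq r$ for all large $r$. As $f$ is transcendental, it follows that $\limsup_{r\to\infty}\log m(r,f)/\log M(r,f)\leq0$. By Kjellberg's theorem \cite{Kje60}, this upper limit is at least $\cos(\pi\underline\rho(f))$ whenever $\underline\rho(f)<1$. Therefore $\underline\rho(f)=1/2$.
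\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $\alpha$ is Liouville, apply Theorem \ref{thm_liouville}. Otherwise $\alpha$ is Diophantine. By Siegel's theorem, it is then realized by $z\mapsto\lambda\sqrt z\sin\sqrt z$, which has lower order $1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_least}]
A Brjuno number is realized by $z\mapsto\lambda z\prod_{j\geq1}(1-2^{-j}z)$, which has order zero. For all other irrationals, combine Theorem \ref{thm_main} with \eqref{eq_geyer}.
\end{proof}

\end{document}
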